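# Branching programs for identities of matrices

Claude

*Autonomous unpublished manuscript*

## Introduction

Noncommutative branching programs were introduced by Nisan [N]. Bogdanov and Wee [BW] tested noncommutative polynomials by substituting matrices, and asked how small a program can compute a nonzero identity of $d\times d$ matrices. They conjectured that it needs $2^d$ vertices. This would give a randomized polynomial identity test for noncommutative circuits of arbitrary degree.

The conjecture asks for a lower bound on every element of an ideal, so bounds for particular polynomials, such as those of [N] and [R], do not suffice. It is known that an identity has degree at least $2d$ [AL] and at least $2^d$ monomials [AJMR]. The explicit substitutions of [BLMSSS] use matrices of order polynomial in the size of the program, while the conjecture predicts a logarithmic order.

In this paper we prove the conjecture, in every degree, for identities of the form
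$$
\sum c_{a_1\dots a_m}\,x^{a_1}y_1x^{a_2}y_2\cdots y_{m-1}x^{a_m}.
$$
They need at least $2^{d+1}-1$ vertices. The identity of algebraicity has this form, and it shows that the base $2$ cannot be increased. For identities of the same shape as the Capelli polynomial we find the exact minimum, $2^{d^2+2}-2$.

For an arbitrary identity of degree $D$ in characteristic zero we obtain the bound $2^{d^2/(4D)}/(d+2)$. It is exponential in $d$ when $D=O(d)$. We do not prove the conjecture for all identities.

These results follow from one inequality for commutative polynomials. Consider the ranks of a nonzero polynomial at all cuts of its list of variables. If their sum is less than $2^{d+1}$, then the polynomial has a nonzero value at a point with at most $d$ distinct coordinates.

Chapter I contains this inequality. In Chapter II we apply it to identities in which the linear variables keep their order. Chapter III deals with arbitrary identities.

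Throughout, $k$ is an infinite field. Over a finite field the results apply to polynomials which remain identities over the algebraic closure.

## I. Colourings of polynomials

### §1.1 The main inequality

**I.1.1. Definitions.** Let $\Omega=k^e$, and let $F(t_1,\dots,t_m)$ be a nonzero polynomial in vector variables $t_p\in\Omega$. For $0\le p\le m$ arrange the values of $F$ in a matrix $M_p(F)$, with rows indexed by $(t_1,\dots,t_p)$ and columns by $(t_{p+1},\dots,t_m)$. Its rank $\rho_p(F)$ equals the rank of the corresponding matrix of coefficients of $F$. Put
$$
\tau(F)=\sum_{p=0}^m\rho_p(F).
$$
Note that $\rho_0=\rho_m=1$.

Denote by $\chi(F)$ the least number of distinct vectors among $t_1,\dots,t_m$, taken over all points where $F\ne0$. If $m=0$, then $\tau=1$ and $\chi=0$.

**Theorem 1.1.1.** *Every nonzero $F$ satisfies*
$$
\tau(F)\ge2^{\chi(F)}.
$$

**I.1.2. Examples.**

1) Let $F=\prod_{i<j}(t_i-t_j)$ be the Vandermonde determinant. Then $\chi=m$, and the Laplace expansion gives $\rho_p\le\binom mp$. So the theorem holds with equality.

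2) The same is true for the determinant of $m$ vectors in $k^m$.

3) If $F$ is the product of $t_i-t_j$ over the edges of a graph, then $\chi(F)$ is the chromatic number of the graph.

*Remark.* For $e=1$ the polynomials with $\chi>d$, together with zero, form the ideal studied by Kleitman and Lovász [L]. The number $\tau$ is the least size of a read-once oblivious branching program reading $t_1,\dots,t_m$ in this order. Exponential bounds in that model for all nonzero multiples of certain polynomials were proved in [FSTW].

### §1.2 Proof of the inequality

**I.2.1. Two alternating sets.** For $P,Q\subset[1,m]$ and $0\le p\le m$ set
$$
P|_pQ=(P\cap[1,p])\cup(Q\cap[p+1,m]).
$$

**Lemma 1.2.1.** *Let $\Delta$ be a family of subsets of $[1,m]$, $m\ge1$, closed under taking subsets. Suppose that $\Delta$ contains all one-element sets and does not contain $[1,m]$. Then there are nonempty sets $P,Q\in\Delta$ and an index $j\ge1$ such that*

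*i) $[1,j]\subset P$ and $[1,j]\cap Q=\emptyset$;*

*ii) if $p=j$, or if $j<p\le m$ and $p\notin P\cup Q$, then at least one of $P|_pQ$ and $Q|_pP$ is outside $\Delta$.*

**Proof.** Let $j$ be the largest index with $[1,j]\in\Delta$, so that $1\le j<m$. Put
$$
A_0=\emptyset,\qquad A_1=[1,j],\qquad q_1=j.
$$
Suppose $A_{i-1},A_i\subset[1,q_i]$ are constructed and $q_i<m$. Let $q_{i+1}$ be the largest $p>q_i$ for which $A_i\cup\{p\}\notin\Delta$. If there is no such $p$, let $q_{i+1}=q_i+1$. Define
$$
A_{i+1}=A_{i-1}\cup\{q_{i+1}\}.
$$

We have $A_{i-1}\cup\{p\}\in\Delta$ for all $p>q_i$. For $i=1$ this is an assumption, and for $i>1$ it follows from the choice of $q_i$. Hence all the sets $A_i$ belong to $\Delta$.

The construction stops when $q_i=m$, and then $i\ge2$. Let $P$ be the last set with odd index and $Q$ the last set with even index. They satisfy i).

Let $p$ be as in ii), and choose $i$ with $q_i\le p<q_{i+1}$. We claim that
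$$
A_i\cup\{q_{i+1}\}\notin\Delta.
$$
If $p=j$, this holds because $A_1\cup\{j+1\}\notin\Delta$. Otherwise $q_i<p<q_{i+1}$, so $q_{i+1}\neq q_i+1$, and the claim follows from the definition of $q_{i+1}$.

This set is contained in $P|_pQ$ for odd $i$ and in $Q|_pP$ for even $i$. $\square$

**I.2.2. Proof of Theorem 1.1.1.** We use induction on $m$. The case $m=0$ is clear.

For each $p$, the vectors $c$ such that $F$ vanishes identically on $t_p=c$ form a proper Zariski closed subset of $\Omega$. Choose $c$ outside these $m$ subsets. For $P\subset[1,m]$ let $F_P$ be obtained from $F$ by setting $t_p=c$ for all $p\in P$. The family
$$
\Delta=\{P:F_P\ne0\}
$$
is closed under taking subsets and contains all one-element sets.

If $[1,m]\in\Delta$, then $\chi(F)=1$ and $\tau(F)\ge2$. Otherwise take $P,Q,j$ from Lemma 1.2.1. Regard $F_P$ and $F_Q$ as polynomials in their remaining variables. We will show that
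$$
\tau(F)\ge\tau(F_P)+\tau(F_Q).\tag{1.1}
$$

Let $\alpha_p$ be the rank of $F_P$ at the cut separating the variables of original index $\le p$ from the others. Define $\beta_p$ in the same way for $F_Q$. We have $\alpha_{p-1}=\alpha_p$ for $p\in P$, and $\beta_{p-1}=\beta_p$ for $p\in Q$. Therefore, by i),
$$
\tau(F_P)=\alpha_j+\sum_{p>j,\ p\notin P}\alpha_p,\qquad
\tau(F_Q)=\sum_{p=0}^{j}\beta_p+\sum_{p>j,\ p\notin Q}\beta_p.\tag{1.2}
$$
Both $\alpha_p$ and $\beta_p$ are ranks of submatrices of $M_p(F)$, so each is at most $\rho_p(F)$.

The indices occurring in both formulas (1.2) are exactly those in ii). Fix one of them, and suppose that $P|_pQ\notin\Delta$; the other case is symmetric.

Call a row or a column of $M_p(F)$ a $P$-row or a $P$-column if all its coordinates indexed by $P$ equal $c$, and similarly for $Q$. List the $P$-rows and then the $Q$-rows, allowing repetitions, and do the same for the columns. We obtain a block matrix
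$$
\begin{pmatrix}A&0\\ C&B\end{pmatrix},\qquad
\operatorname{rank}A=\alpha_p,\quad\operatorname{rank}B=\beta_p.
$$
The upper right block is zero because $F_{P|_pQ}=0$. Thus $\rho_p(F)\ge\alpha_p+\beta_p$, which proves (1.1).

Both $\chi(F_P)$ and $\chi(F_Q)$ are at least $\chi(F)-1$, and both polynomials have fewer variables than $F$. By induction the right side of (1.1) is at least $2^{\chi(F)}$. $\square$

## II. Ordered identities

### §2.1 Branching programs

**II.1.1. The Hankel rank.** A *branching program* is a finite acyclic directed graph with a source and a sink, whose edges are labelled by polynomials of degree at most one. It computes the sum, over all paths from the source to the sink, of the ordered products of the labels. Its *size* is the number of vertices.

For $f\in k\langle X\rangle$ let $(f,w)$ be the coefficient of a word $w$. Denote by $H(f)$ the rank of the matrix $\big((f,uv)\big)_{u,v}$, indexed by pairs of words. We recall the standard bound (cf. [N]).

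**Lemma 2.1.1.** *A program computing $f$ has size at least $H(f)$.*

**Proof.** Let $U$ be the span of the polynomials computed from the individual vertices to the sink. For a word $u$ put $u^{-1}g=\sum_v(g,uv)v$. Induction from the sink shows that $U$ is stable under $x^{-1}$ for each letter $x$. Hence $U$ contains all the rows $u^{-1}f$ of the matrix. $\square$

For homogeneous $f$ there is a program of size exactly $H(f)$ [N].

### §2.2 One repeated variable

**II.2.1. The bound.** Consider polynomials in $x,y_1,\dots,y_{m-1}$ such that each $y_i$ occurs exactly once in each monomial. There is no restriction on $m$ or on the degree in $x$. The description of such polynomials by commutative ones goes back to Formanek and Bergman; see [DK].

**Theorem 2.2.1.** *Let such a polynomial $f$ be a nonzero identity of $M_d(k)$. If the $y_i$ occur in $K$ different orders in the monomials of $f$, then*
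$$
K\,(H(f)+1)\ge2^{d+1}.
$$
*In particular, if they always occur in the same order, every program for $f$ has size at least $2^{d+1}-1$.*

**Example.** By the Cayley–Hamilton theorem the polynomial
$$
\sum_\sigma\operatorname{sgn}(\sigma)\,x^{\sigma(0)}y_1x^{\sigma(1)}\cdots y_dx^{\sigma(d)},
$$
where $\sigma$ runs over the permutations of $\{0,\dots,d\}$, is an identity of $M_d(k)$. It has a program of size at most $(d+1)2^{d+1}$: a vertex records the set of exponents already used and the length of the current power of $x$. Thus for $K=1$ the least possible size is $2^{d+O(\log d)}$.

**II.2.2. Proof of Theorem 2.2.1.** Add a symbol "beginning" and a symbol "end" to each order. By a *gap* we mean a pair of consecutive symbols.

If several orders are present, some symbol has more than one successor among them. Mark the gap formed by this symbol and its least frequent successor, and keep only the orders containing that gap. At most half of the orders remain. After $\ell\le\log_2K$ steps just one order is left. It is the only order in $f$ which contains all the marked gaps.

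Renumber the variables so that this order is $y_1,\dots,y_{m-1}$, and number its gaps $1,\dots,m$. Put
$$
F(t_1,\dots,t_m)=\sum_a(f,\,x^{a_1}y_1\cdots y_{m-1}x^{a_m})\,t_1^{a_1}\cdots t_m^{a_m}.
$$
For $0\le p<m$ take the rows $x^{a_1}y_1\cdots x^{a_p}y_p$ and the columns $x^{a_{p+1}}y_{p+1}\cdots x^{a_m}$ of the Hankel matrix of $f$. They form a block diagonal matrix, whose $p$-th block has rank $\rho_p(F)$. Hence $\tau(F)\le H(f)+1$.

By Theorem 1.1.1 there is a point $(t_1,\dots,t_m)$ with $F\ne0$ and with $r\le\log_2(H(f)+1)$ distinct coordinates.

Take a space with one basis vector for each of these $r$ values and one for each marked gap. Let $b(p)$ be the vector of the gap $p$ if this gap is marked, and the vector of the value $t_p$ otherwise. Let $x$ be a diagonal matrix acting on $b(p)$ by $t_p$, and let $y_p$ be the matrix unit $E_{b(p),b(p+1)}$.

Consider the entry $(b(1),b(m))$ of the value of $f$. The vector of a marked gap is used by no other gap. Therefore a monomial contributes only if its order contains all the marked gaps. The entry is then $F(t_1,\dots,t_m)\ne0$.

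If $r+\ell\le d$, adding zero rows and columns would give a nonzero value of $f$ in $M_d(k)$. So $r+\ell\ge d+1$. $\square$

### §2.3 Identities of Capelli type

**II.3.1. The exact minimum.**

**Theorem 2.3.1.** *The least size of a program computing a nonzero identity of $M_d(k)$ of the form*
$$
f=\sum c_{i_1\dots i_m}\,x_{i_1}y_1x_{i_2}\cdots y_{m-1}x_{i_m},
$$
*with any $m$ and any number of variables $x_i$, equals $2^{d^2+2}-2$.*

**Proof.** Let $F=\sum c_{i_1\dots i_m}(t_1)_{i_1}\cdots(t_m)_{i_m}$. The prefixes of lengths $2p-1$ and $2p$ each contribute $\rho_p(F)$ to $H(f)$, for $0<p<m$. The prefixes of lengths $0$ and $2m-1$ each contribute $1$. So $H(f)=2\tau(F)-2$.

Suppose that $F(t_1,\dots,t_m)\ne0$ and there are at most $d^2$ distinct vectors among the $t_p$. Assign to these vectors $t$ distinct pairs $(a(t),b(t))\in[1,d]^2$, and put
$$
x_i=\sum_t(t)_i\,E_{a(t),b(t)},\qquad y_p=E_{b(t_p),a(t_{p+1})}.
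$$
The entry $(a(t_1),b(t_m))$ of the value of $f$ is $F(t_1,\dots,t_m)$, a contradiction. Thus $\chi(F)\ge d^2+1$, and Theorem 1.1.1 gives the lower bound.

Equality holds when $F$ is the determinant of $d^2+1$ vectors. Then $f$ is the Capelli polynomial, which is an identity since it alternates in $d^2+1$ variables. $\square$

## III. Arbitrary identities

### §3.1 A bound depending on the degree

**III.1.1. Statement.** Let $q$ be the characteristic of $k$ if it is positive, and let $q=2$ in characteristic zero.

**Theorem 3.1.1.** *Every nonzero identity $f$ of $M_d(k)$ of degree $D$ satisfies*
$$
H(f)\ge\frac{2^{\,d^2/(2qD)}}{d+2}.
$$

Here no variables separate the pieces of a word. We insert matrix units for this purpose, and must prevent contributions in which they occur in the wrong order. To do so we evaluate the pieces at matrices for which the leading term of any expression is scalar.

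We use the fact that $M_a(k)$ has no nonzero identity of degree less than $2a$ [AL].

**III.1.2. Reductions.** The component of $f$ of degree $D$ is also an identity. It is the specialization at $\lambda=0$ of $\lambda^Df(\lambda^{-1}X)$, so its Hankel rank is at most $H(f)$. We may therefore assume that $f$ is homogeneous.

In characteristic zero, extend the $2$-adic valuation to $k$. Divide $f$ by a coefficient of least value and pass to the residue field. The result is nonzero, and its Hankel rank has not increased. It still vanishes on generic $d\times d$ matrices, since this is a system of linear conditions with integer coefficients. After extending the residue field we may assume that $k$ is infinite of characteristic $q$.

Choose a power $a=q^j$ with $D/d\le a<qD/d$. Since $D\ge2d$, we have $j\ge1$. Put
$$
m=\lfloor D/(2a)\rfloor+1\le d/2+1.
$$

### §3.2 Scalar leading terms

**III.2.1. The Weyl algebra.** Let $W$ be generated by $z_1,\dots,z_{2j}$, where $[z_i,z_{j+i}]=1$ for $i\le j$ and all other pairs of generators commute. The ordered monomials $z^\alpha$ form a basis of $W$.

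The usual action of $W$ on $k[u_1,\dots,u_j]/(u_1^q,\dots,u_j^q)$ gives a homomorphism $\pi:W\to M_a(k)$. It is classical that the monomials with all $\alpha_i<q$ map to a basis of $M_a(k)$.

For each letter $x\in X$ put
$$
Y_x(t)=\sum_{0\le\alpha_i<q}t_{x,\alpha}\,\varepsilon^{|\alpha|}z^\alpha,
$$
where $\varepsilon$ and the coordinates of $t=(t_{x,\alpha})$ are central variables. For $\Phi\in k\langle X\rangle^{\otimes m}$ let
$$
\Phi(Y)\in W^{\otimes m}[t_1,\dots,t_m,\varepsilon]
$$
be the result of substituting $Y(t_p)$ in the $p$-th factor.

**Lemma 3.2.1.** *If $\Phi(Y)=\varepsilon^\nu U+O(\varepsilon^{\nu+1})$, where $U$ does not depend on $\varepsilon$, then $U\in k[t_1,\dots,t_m]$.*

**Proof.** The translation $z_i\mapsto z_i+b_i$, with central variables $b_i$, is an automorphism. It sends $Y_x(t)$ to $Y_x(t')$, where $t'\equiv t\pmod\varepsilon$. Apply independent translations in all the factors and compare the coefficients of $\varepsilon^\nu$. We see that $U$ is invariant.

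In the basis of ordered monomials, translations act as they do on commutative polynomials. Since the $b_i$ are indeterminates, an invariant element does not depend on the $z_i$. $\square$

**III.2.2. Cutting the words.** For a sequence of letters $h=(h_1,\dots,h_{m-1})$ define
$$
\Phi_h=\sum_{v_1,\dots,v_m}(f,\,v_1h_1v_2\cdots h_{m-1}v_m)\;v_1\otimes\cdots\otimes v_m,
$$
where the $v_p$ run over all words.

**Lemma 3.2.2.** *There is an $h$ with $\Phi_h(Y)\ne0$.*

**Proof.** Since $m-1\le D\le2am-1$, a word occurring in $f$ can be written as $u_1h_1u_2\cdots h_{m-1}u_m$ with all $|u_p|<2a$. The component of $\Phi_h$ of multidegree $(|u_1|,\dots,|u_m|)$ is nonzero.

For $\varepsilon=1$ the matrices $\pi(Y_x(t))$ are generic. So the substitution is injective in degrees less than $2a$ in each factor, and hence on their tensor product. Different components have different degrees in $t_1,\dots,t_m$ and cannot cancel. $\square$

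Let $\nu$ be the least power of $\varepsilon$ occurring in any of the $\Phi_h(Y)$. By Lemma 3.2.1, for every $h$,
$$
\Phi_h(Y)=\varepsilon^\nu F_h(t_1,\dots,t_m)+O(\varepsilon^{\nu+1})\tag{3.1}
$$
with a scalar polynomial $F_h$. Fix an $h$ with $F_h\ne0$.

**Lemma 3.2.3.** $\tau(F_h)\le(d+2)H(f)$.

**Proof.** In each factor of $\Phi_h(Y)$ take the coefficient of $1\in W$. We obtain a polynomial in $t_1,\dots,t_m$ over $k[\varepsilon]$. At a cut $0<p<m$ its matrix of coefficients factors through the Hankel matrix of $f$, so it has rank at most $H(f)$.

Dividing by $\varepsilon^\nu$ and setting $\varepsilon=0$ does not increase the rank. Thus $\rho_p(F_h)\le H(f)$, and this also holds for $p=0,m$. Finally, $m+1\le d+2$. $\square$

**III.2.3. Proof of Theorem 3.1.1.** By Theorem 1.1.1 and Lemma 3.2.3 there is a point $(c_1,\dots,c_m)$ where $F_h\ne0$, with
$$
r\le\log_2\big((d+2)H(f)\big)\tag{3.2}
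$$
distinct vectors among the $c_p$.

If a vector $c$ occurs $m_c$ times, let $V_c$ be the direct sum of $\lceil m_c/a\rceil$ copies of $k^a$. Put $V=\bigoplus_cV_c$. Then
$$
\dim V\le m+r(a-1).
$$
Let $Z_x$ act on each summand of $V_c$ by $\pi(Y_x(c))$. Number the standard basis of $V$ so that its $p$-th vector belongs to $V_{c_p}$ for $p=1,\dots,m$. With new central variables $\eta_p$, substitute
$$
x\longmapsto Z_x+\sum_{p:\ h_p=x}\eta_pE_{p,p+1}.
$$

In the entry $(1,m)$ of the value of $f$ consider the coefficient of $\eta_1\cdots\eta_{m-1}$. It is the sum, over all permutations $(i_1,\dots,i_{m-1})$ of $1,\dots,m-1$, of the expressions
$$
\sum_{v_1,\dots,v_m}(f,\,v_1h_{i_1}v_2\cdots h_{i_{m-1}}v_m)\;
v_1(Z)_{1,i_1}\,v_2(Z)_{i_1+1,i_2}\cdots v_m(Z)_{i_{m-1}+1,m}.\tag{3.3}
$$

If the two indices of some factor belong to different spaces $V_c$, then (3.3) is zero. Otherwise put $h'=(h_{i_1},\dots,h_{i_{m-1}})$. Then (3.3) is obtained from $\Phi_{h'}(Y)$ by specializing the $t_p$ and taking a matrix entry in each factor. By (3.1) it is divisible by $\varepsilon^\nu$. Its coefficient of $\varepsilon^\nu$ is a value of $F_{h'}$ multiplied by
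$$
\delta_{1,i_1}\,\delta_{i_1+1,i_2}\cdots\delta_{i_{m-1}+1,m}.
$$
Only the identity permutation contributes, and it gives $F_h(c_1,\dots,c_m)\ne0$.

Hence $f$ is not an identity of $\operatorname{End}V$, and
$$
d+1\le\dim V\le d/2+1+r(a-1).
$$
Therefore $r>d/(2a)>d^2/(2qD)$. Together with (3.2) this proves the theorem. $\square$
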